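\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-1}
\begin{document}

\title{Quantum teleportation independent of slow spectral diffusion\\
using the quantum dot biexciton cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum dots can teleport photonic qubits in the telecom C-band, but their best fidelities are obtained in coincidence windows shorter than the photon coherence time. Here, we show theoretically that this restriction can be removed when spectral diffusion is slow and shifts the two cascade lines in proportion. The receiver delays each polarization of the exciton photon by an amount set by the Bell-measurement time tags, which cancels the unknown frequency shift without measuring it. A laser photon is then teleported with unit fidelity at any linewidth. For equal line shifts and a lifetime ratio of two, the success probability is 29.8\%, which we prove optimal for the time-resolved Bell analyser. We also prove a bound on all schemes based on filtering at the analyser, time gating and phase correction. It falls to zero with the coherence time, and the new protocol exceeds it at the linewidths reported for C-band dots. We extend the protocol to entanglement swapping and bound the errors due to detector jitter, imperfect noise correlation and multiphoton laser pulses. No experiment is reported.
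\end{abstract}

\maketitle

\section{Introduction}

Teleportation \cite{Bennett} lets a quantum network pass qubits between independent sources, provided that their photons interfere. Semiconductor quantum dots (QDs) supply sub-Poissonian entangled pairs for this task, including at 1550~nm, where fibre loss is lowest. However, charge noise makes their emission frequency wander, and this shortens the time over which interference is visible.

Anderson \textit{et al.} \cite{Anderson} teleported a C-band laser qubit with an InAs/InP QD, reaching a six-state fidelity of $88.4\pm4.0\%$ in a 103~ps window. Teleportation between separate QDs followed \cite{Strobel,Laneve}. The best C-band result we know of, by Joos \textit{et al.} \cite{Joos}, is $94.2\pm0.5\%$ (process fidelity 92.7\%) in a 30~ps window. Even with optimised windows, their process fidelity falls to 80\% once 8\% of the coincidences are kept. Spectral filtering has a similar cost \cite{Basso}, while suppressing the noise itself requires charge-stabilised devices \cite{Zhai}.

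Alternatively, phase errors can be corrected after emission. Feed-forward removes a known detuning \cite{Zhao}, and a phase ramp removes a known fine-structure splitting (FSS) \cite{Nassar}. An unknown slow detuning can be rephased in spin--spin entanglement by exciting the emitter again for a time set by the photon click \cite{Uysal,Ruskuc}, but this needs a matter qubit. For photons, Laine \textit{et al.} \cite{Laine} showed that a birefringent delay at the receiver can undo birefringent dephasing of a frequency-correlated partner. These last two ideas are the closest precedents for this work. Selective delays have also been proposed for erasing which-path information in cascades \cite{Avron}.

Here, we use the exciton photon as the record of the frequency shift suffered by the biexciton photon. We first bound what filtering, gating and phase correction can achieve at a given coherence time. We then construct a protocol whose fidelity and efficiency do not depend on that time, and prove that its efficiency is optimal for the standard analyser. To our knowledge, the protocol and both bounds are new. They are results within a stated model and do not constitute a measured record.

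\section{Single-photon coherence}

A pulse prepares the biexciton at time zero. The QD emits the biexciton ($XX$) photon at time $s$ and the exciton ($X$) photon at time $t$, with decay rates $\Gamma_B$ and $\Gamma_X=1/T_1$. We take $\Gamma_B\ge\Gamma_X$. In frames rotating at the mean line frequencies, the pair state is
\begin{equation}
|\Psi\rangle=\frac{1}{\sqrt2}\sum_{p=H,V}\iint ds\,dt\,
\psi_p(s,t)\,|p,s\rangle_{XX}|p,t\rangle_X ,
\end{equation}
where $\psi_p$ vanishes unless $0<s<t$, and otherwise
\begin{multline}\label{psi}
\psi_p(s,t)=\sqrt{\Gamma_B\Gamma_X}\;
e^{-\Gamma_Bs/2-(\Gamma_X\pm i\Delta)(t-s)/2}\\
\times\exp\Big[-i\int_0^s\!\delta_B(x)\,dx-i\int_0^t\!\delta_X(x)\,dx\Big].
\end{multline}
The upper sign applies to $H$, and $\hbar\Delta$ is the FSS. The random line shifts $\delta_B$ and $\delta_X$ are stationary and equal for both polarizations, which is why they leave the pair entangled \cite{Hudson}. We neglect spin scattering, cross-dephasing, phonon sidebands and re-excitation.

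For the line sent to the Bell analyser, with shift $\delta_\ell$ and decay rate $\Gamma_\ell$, define
\begin{equation}
\chi(\tau)=\big\langle e^{-i\int_0^\tau\delta_\ell(x)dx}\big\rangle,
\qquad T_2^*=\int_0^\infty|\chi(\tau)|\,d\tau .
\end{equation}
For exponential $\chi$, a Michelson interferometer on the $X$ line measures $1/T_2=1/2T_1+1/T_2^*$. The values $T_1=1.765$~ns and $T_2=299$~ps reported at saturation in Ref.~\cite{Anderson} give $T_2^*=327$~ps.

The coherence time limits how much of the interfering photon lies in any one temporal mode. Suppose that the $XX$ photon interferes and its partner is found at time $t$. Apart from known FSS phases, its unnormalised temporal state is
\begin{equation}
\rho_t(s,s')=\sqrt{n_t(s)\,n_t(s')}\;\chi(s-s'),
\end{equation}
with $n_t(s)=|\psi_p(s,t)|^2$. The Schur test with test function $\sqrt{n_t}$ bounds the largest eigenvalue $\lambda_t$ of $\rho_t$ by
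\begin{equation}
\lambda_t\le\sup_s\int|\chi(s-s')|\,n_t(s')\,ds'
\le\int_0^{2T_2^*}\! n_t(s')\,ds' .
\end{equation}
The second step holds because $|\chi|\le1$, the area under $|\chi|$ is $2T_2^*$, and $n_t$ is non-increasing. Integrating over $t$ gives the probability that $s<2T_2^*$, so
\begin{equation}\label{Lambda}
\int\lambda_t\,dt\le1-e^{-2\Gamma_\ell T_2^*}.
\end{equation}
If the $X$ photon interferes, we condition on $s$ instead. The same steps give the probability that $t-s<2T_2^*$, and hence Eq.~(\ref{Lambda}) again.

Equation~(\ref{Lambda}) holds for noise of any speed. Our protocol needs the further assumption that, during one cascade,
\begin{equation}\label{slow}
\delta_X=\delta,\qquad\delta_B=\kappa\delta ,
\end{equation}
where $\kappa\ge0$ is a calibrated constant. The shift $\delta$ is unknown and may have any distribution. This describes the linear Stark effect of one slowly fluctuating field component. Synchronous jitter of the lines of one QD \cite{Turck} and charge noise much slower than the radiative decay \cite{Kuhlmann} have both been observed. Fast noise also occurs under non-resonant pumping \cite{Berthelot}, and we know of no test of Eq.~(\ref{slow}) on the dots of Refs.~\cite{Anderson,Joos}. Section~\ref{sec:tol} quantifies how well it must hold.

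\section{Two-photon interference with a laser}

Alice sends a laser photon with polarization $\alpha|H\rangle+\beta|V\rangle$ and envelope $f(s)=\sqrt{I(s)}\,e^{-i\Omega s}$, where $\int I\,ds=1$ and $\Omega$ is a known detuning. Charlie interferes it with one QD photon, and Bob receives the other. The efficiency $\eta$ is the probability, per pair and per input photon, that the event is accepted and Bob's photon is transmitted, excluding hardware loss. The fidelity $F$ is the six-state average, weighted by success probability. An ideal linear-optical Bell measurement without auxiliary photons has $\eta\le1/2$ \cite{Calsamiglia}.

The standard analyser is a 50:50 beamsplitter followed by polarising beamsplitters and time-resolving detectors. Let the $XX$ photon interfere, and let Charlie record an $H$ click at $s_H$ and a $V$ click at $s_V$. The four detector pairs give the same state up to a known sign, which Bob removes. Adding their probabilities, his unnormalised state is
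\begin{multline}\label{bob}
\frac{1}{\sqrt2}\int dt\,\big[\alpha f(s_H)\,\psi_V(s_V,t)\,|V,t\rangle\\
+\beta f(s_V)\,\psi_H(s_H,t)\,|H,t\rangle\big].
\end{multline}
Under Eq.~(\ref{slow}), the two terms differ by a random phase $\kappa\delta\tau$, where $\tau=s_H-s_V$.

The usual remedy is a window $|\tau|<\tau_w$. Take $I(s)=\Gamma_Be^{-\Gamma_Bs}$, $\kappa=1$ and exponential $\chi$, and correct all known phases. The two terms then have equal weight and overlap $e^{-|\tau|/T_2}$, while $|\tau|$ is exponentially distributed with rate $\Gamma_B$. Therefore $\eta=(1-e^{-\Gamma_B\tau_w})/2$ and $F=(2+\mathcal V)/3$, with visibility
\begin{equation}\label{window}
\mathcal V=\frac{\Gamma_B}{\Gamma_B+1/T_2}\,
\frac{1-e^{-(\Gamma_B+1/T_2)\tau_w}}{1-e^{-\Gamma_B\tau_w}} .
\end{equation}
For the above $T_1$ and $T_2$, and $\Gamma_B=2\Gamma_X$, keeping all events gives $F=75\%$. Reaching $F=99\%$ requires $\tau_w\approx18$~ps, which leaves $\eta\approx1\%$.

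Better filters could improve on this, so we now bound a much larger class of schemes, which we call conventional. Either QD photon may interfere. Charlie may apply any preset passive linear network to the $H$ light, and another to the $V$ light, followed by photon counting. This includes spectral filters, time gates, mode sorters and unbalanced beamsplitters. Bob may apply any polarization operation, or reject the photon, depending on Charlie's result and on the time at which the photon passes him. There are no auxiliary photons and no separate measurement of the noise. The class contains the analysers, windows and corrections of Refs.~\cite{Anderson,Strobel,Laneve,Joos,Basso}. We show that every conventional scheme with $F\ge2/3$ obeys
\begin{equation}\label{ceiling}
\eta\,(3F-2)^2\le\tfrac12\big(1-e^{-2\Gamma_\ell T_2^*}\big).
\end{equation}

To prove this, let the input polarization be maximally entangled with a reference qubit. Let $\Phi$ project onto the target Bell state of the reference and Bob, and put $S=2\Phi-1$. The operator $S$ is unitary and has a non-positive expectation on every product state. For a qubit operation with Kraus operators $K$, the six-state average gives $\eta F=\sum_K(|\mathrm{Tr}K|^2+\mathrm{Tr}K^\dagger K)/6$ \cite{Horodecki}. It follows that $\eta(3F-2)$ is the expectation of $S$ in the unnormalised accepted state.

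We may count losses as extra detectors and resolve every detector into single modes, since Bob can ignore the added information. Label the $H$ modes by $i$ and the $V$ modes by $j$. An $H$ laser photon reaches mode $i$ with amplitude $f_i$, and an $H$ photon from the QD with envelope $\phi$ reaches it with amplitude $\langle g_i|\phi\rangle$. Then $\sum_i|f_i|^2=1$ and $\sum_i|g_i\rangle\langle g_i|=1$, and likewise for $j$. The FSS phases can be absorbed into these modes and into Bob's operation.

Two clicks of equal polarization leave a product state and contribute at most zero to $\langle S\rangle$. For clicks $(i,j)$ and time $t$, the state of the reference and Bob is supported on $|HV\rangle$ and $|VH\rangle$. Its diagonal elements $a,b$ and off-diagonal element $z$ satisfy
\begin{gather}
a=\tfrac14|f_i|^2\langle g_j|\rho_t|g_j\rangle,\qquad
b=\tfrac14|f_j|^2\langle g_i|\rho_t|g_i\rangle,\nonumber\\
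|z|=\tfrac14|f_if_j|\,|\langle g_j|\rho_t|g_i\rangle| .
\end{gather}
Let Bob accept these two basis states with probabilities $a',b'\le1$, so that the outcome has accepted weight $P=aa'+bb'$. Each of his Kraus operators maps both basis states to product vectors. Only the off-diagonal terms can therefore contribute positively to $\langle S\rangle$, and by the Cauchy--Schwarz inequality they contribute at most $Q=2|z|\sqrt{a'b'}$. Whenever $Q>0$,
\begin{equation}\label{QP}
\frac{Q^2}{P}=\frac{4|z|^2}{a/b'+b/a'}\le\frac{4|z|^2}{a+b}
\le\frac{|z|^2}{a}+\frac{|z|^2}{b}.
\end{equation}
Completeness of the $g_i$, together with $\rho_t^2\le\lambda_t\rho_t$, gives
\begin{equation}
\sum_{ij}\frac{|z|^2}{a}\le\frac14\sum_j|f_j|^2
\frac{\langle g_j|\rho_t^2|g_j\rangle}{\langle g_j|\rho_t|g_j\rangle}
\le\frac{\lambda_t}{4}.
\end{equation}
The last term of Eq.~(\ref{QP}) obeys the same bound. A second use of Cauchy--Schwarz, over $i$, $j$ and $t$, yields
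\begin{equation}
\eta^2(3F-2)^2\le\Big(\int\! dt\sum_{ij}Q\Big)^2
\le\frac{\eta}{2}\int\lambda_t\,dt .
\end{equation}
With Eq.~(\ref{Lambda}), this proves Eq.~(\ref{ceiling}). At any fixed fidelity above the classical limit, the conventional efficiency thus vanishes at least linearly with $T_2^*$.

\section{Quantum teleportation}

A conventional receiver never displaces the two polarizations in time. Allowing this removes the dependence on $T_2^*$. We assume Eq.~(\ref{slow}), send the $XX$ photon to the standard analyser, and define
\begin{gather}
c=(1+\kappa)\Gamma_X,\qquad m=\max(s_H,s_V),\nonumber\\
w(s)=\Gamma_Be^{-(\Gamma_B-c)s},\qquad W(L)=\int_0^Lw(s)\,ds .
\end{gather}
Alice uses the pulse shape $I(s)=w(s)/W(L)$ on $0<s<L$. Charlie accepts every $HV$ coincidence within this pulse and sends both time tags to Bob, whose photon waits in a fixed fibre delay. Bob then performs three steps.

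First, he delays the component with polarization $p$ by $\kappa s_p$, compensating the known carrier phase of the delay. In terms of the new time $u=t+\kappa s_p$, Eq.~(\ref{psi}) becomes
\begin{multline}\label{delayed}
\psi_p(s_p,u-\kappa s_p)=\sqrt{w(s_p)\Gamma_X}\;e^{-\Gamma_Xu/2-i\delta u}\\
\times e^{\mp i\Delta[u-(1+\kappa)s_p]/2}
\end{multline}
for $u>(1+\kappa)s_p$, and zero otherwise. The unknown shift now enters both polarizations through the same factor $e^{-i\delta u}$. The delay has moved the leading edges of the two wave packets further apart, but their exponential tails still have the same shape.

Second, he exchanges $H$ and $V$ and removes the known phase of the $\beta$ term relative to the $\alpha$ term,
\begin{equation}
\Omega\tau-\Delta\big[u-(1+\kappa)(s_H+s_V)/2\big].
\end{equation}
This is a phase offset as in Ref.~\cite{Zhao} plus a linear ramp as in Ref.~\cite{Nassar}.

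Third, he opens a shutter at $u=(1+\kappa)m$, transmitting only the times at which both components are present. The transmitted photon is not measured. Substituting into Eq.~(\ref{bob}), its state is
\begin{multline}\label{out}
\big(\alpha|H\rangle+\beta|V\rangle\big)\otimes
\sqrt{\frac{w(s_H)\,w(s_V)\,\Gamma_X}{2W(L)}}\\
\times\int_{(1+\kappa)m}^\infty du\;e^{-\Gamma_Xu/2-i\delta u}\,|u\rangle .
\end{multline}
The polarization factorises, so $F=1$ for every input, every FSS and every $\delta$. The norm is also independent of these quantities. Integrating its square over the time tags gives
\begin{align}
\eta(L)&=\frac{1}{2W(L)}\int_0^L\!\!\int_0^Lw(s_H)w(s_V)\,e^{-cm}\,ds_H\,ds_V\nonumber\\
&=\frac{1}{W(L)}\int_0^L\Gamma_Be^{-\Gamma_Bs}\,W(s)\,ds .\label{eta}
\end{align}

For a biexciton that behaves as two independent excitons, $\Gamma_B=2\Gamma_X$ and $\kappa=1$. Alice's pulse is then rectangular, and $\eta=[1-(1+x)e^{-x}]/x$ with $x=\Gamma_BL$. The maximum lies at the positive root $x_0=1.793$ of $e^x=1+x+x^2$, that is at $L=0.90\,T_1$, where
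\begin{equation}\label{main}
F=1,\qquad\eta=x_0e^{-x_0}=29.8\% .
\end{equation}
This is 60\% of the efficiency available with perfect photons, however broad the lines are.

No other pulse shape or receiver does better with this analyser and this choice of interfering photon. More precisely, if $\delta$ has a probability density, then $F=1$ implies $\eta\le\sup_L\eta(L)$. The delay is reversible, so we may start from Bob's delayed state $\alpha|V\rangle A_Vh+\beta|H\rangle A_Hh$. Here $h(u)=e^{-i\delta u}$, and the envelopes $A_p(u)$ follow from Eqs.~(\ref{bob}) and (\ref{delayed}). By linearity, unit fidelity requires each accepted Kraus operator $M_k$ to satisfy
\begin{equation}\label{kraus}
M_k|V\rangle A_Vh=|H\rangle\zeta_k[h],\quad
M_k|H\rangle A_Hh=|V\rangle\zeta_k[h],
\end{equation}
with a common vector $\zeta_k[h]$, for a set of $\delta$ of positive measure.

These exponentials span a dense subspace of $L^2$ with weight $|A_H|^2+|A_V|^2$. Indeed, the weight decays exponentially, so a function orthogonal to all of them has a weighted Fourier transform that is analytic near the real axis. That transform vanishes on a set of positive measure and is therefore zero. Hence Eq.~(\ref{kraus}) extends linearly to all $h$. If $h$ is supported on $u<(1+\kappa)m$, one of the products $A_ph$ vanishes, so $\zeta_k[h]=0$. Only later times contribute, and $\sum_k\|\zeta_k\|^2$ cannot exceed the squared norm of either envelope over those times. This gives
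\begin{equation}\label{min}
\eta\le\frac12\iint w(s_H)w(s_V)\min\{r(s_H),r(s_V)\}\,e^{-cm},
\end{equation}
where $r=I/w$ and the integral runs over both time tags.

Now decompose $r$ into its level sets $B_v=\{s:r(s)>v\}$, and write $|B|=\int_Bw\,ds$. Normalisation of the pulse implies $\int_0^\infty|B_v|\,dv\le1$. Since $e^{-cm}=\int_m^\infty ce^{-cy}dy$, the right-hand side of Eq.~(\ref{min}) equals
\begin{equation}
\int_0^\infty dv\;\frac12\int_0^\infty dy\;ce^{-cy}\,\big|B_v\cap[0,y]\big|^2 .
\end{equation}
Choose $L_v$ such that $W(L_v)=|B_v|$. Then $|B_v\cap[0,y]|\le\min\{W(y),W(L_v)\}$, with equality when $B_v=[0,L_v]$. By Eq.~(\ref{eta}), the integrand of the $v$ integral is at most $|B_v|\,\eta(L_v)$, which proves the claim. Evaluating Eq.~(\ref{min}) for $I=\Gamma_Be^{-\Gamma_Bs}$ also shows that
\begin{equation}\label{lower}
\sup_L\eta(L)\ge\frac{\Gamma_B}{2(\Gamma_B+c)} .
\end{equation}
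Selective acceleration of the biexciton decay therefore takes the efficiency towards $1/2$.

\begin{table}[t]
\caption{\label{tab}Calculated efficiency at unit fidelity, assuming Eq.~(\ref{slow}) with $\kappa=1$. The conventional bound, Eq.~(\ref{ceiling}), is given for each choice of interfering photon. Rows one and three assume $\Gamma_B=2\Gamma_X$. Row two uses the reported lifetimes of 294 and 757~ps and $L=0.6$~ns. Its $T_2^*$ assumes that two equal Gaussian lines make up the reported two-dot width of 7.72~GHz.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Parameters & $T_2^*$ & Bound, $X$ & Bound, $XX$ & Eq.~(\ref{eta})\\
\hline
Ref.~\cite{Anderson} & 327 ps & 15.5\% & 26.2\% & 29.8\%\\
Ref.~\cite{Joos} & 86 ps & 10.2\% & 22.2\% & 32.8\%\\
Broad line & $T_1/50$ & 2.0\% & 3.8\% & 29.8\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the protocol with the conventional bound. It exceeds the bound for both sets of published parameters, and the ratio grows without limit as $T_2^*\to0$. The gain over a simple coincidence window is larger. For the parameters of Ref.~\cite{Anderson}, Eq.~(\ref{main}) gives about 29 times the efficiency at which Eq.~(\ref{window}) reaches $F=99\%$.

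Temporal selection can also be dropped altogether. Let Alice use $I=\Gamma_Be^{-\Gamma_Bs}$ and let Bob omit the shutter. The two delayed wave packets then have equal weight and overlap $e^{-c|\tau|/2}$. Averaging over $\tau$ gives $\mathcal V=2\Gamma_B/(2\Gamma_B+c)$. For $\Gamma_B=2\Gamma_X$ and $\kappa=1$, this means $F=8/9$ at $\eta=1/2$ for any linewidth, compared with the 75\% found above without the delay.

The same steps swap entanglement between two independent dots, labelled 1 and 2. Both $XX$ photons go to Charlie, and each end station applies the delay, phase correction and shutter with the parameters of its own dot. By Eq.~(\ref{delayed}), the two $X$ photons have a common temporal factor and the polarization state
\begin{equation}
\sqrt{w_1(s_H)w_2(s_V)}\,|HV\rangle+\sqrt{w_1(s_V)w_2(s_H)}\,|VH\rangle .
\end{equation}
Both coefficients are known, so attenuating the larger one \cite{Procrustes} leaves an exact Bell state. For equal decay rates and equal $\kappa$, no attenuation is needed. The efficiency is then $\frac12\iint w(s_H)w(s_V)e^{-2cm}$, which equals the right-hand side of Eq.~(\ref{lower}), or 25\% for $\Gamma_B=2\Gamma_X$ and $\kappa=1$. The heralded state is thus also free of the cascade timing error, which limits the unselected visibility to $\Gamma_B/(\Gamma_B+\Gamma_X)$ even without noise \cite{Scholl}.

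\section{Tolerance to imperfections}\label{sec:tol}

We now relax Eq.~(\ref{slow}) and include detector jitter, taking $\Gamma_B=2\Gamma_X$, $\kappa=1$ and $\Omega=0$. Let $\delta_X=\delta(x)$ and $\delta_B=\delta(x)+\xi(x)$, where $\delta$ and $\xi$ are independent stationary processes with zero mean and variances $\sigma^2$ and $\sigma_\xi^2$. We assume
\begin{equation}
D(x)\equiv\sigma^2-\langle\delta(x)\delta(0)\rangle\le\sigma^2|x|/\tau_c ,
\end{equation}
which holds for an exponential correlation with time constant $\tau_c$. Charlie records $\hat s_p=s_p+e_p$. The errors $e_p$ are independent of each other and of the emission, have zero mean and variance $\sigma_e^2$, and satisfy $|e_p|\le\epsilon\le T_1/25$.

Hats denote quantities computed from the recorded tags, which Bob uses for all his corrections. We lengthen the pulse to $L=x_0T_1/2+2\epsilon$, accept tags between $\epsilon$ and $L-\epsilon$, and open the shutter at $2\hat m+\epsilon$. We show that $\eta\ge24.2\%$ and
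\begin{multline}\label{tol}
1-F\le0.35\,\sigma_e^2\Big(\sigma^2+\frac{\Delta^2+\Gamma_X^2}{4}\Big)\\
+0.019\,\sigma_\xi^2T_1^2+0.057\,\frac{\sigma^2T_1^3}{\tau_c}.
\end{multline}

The margins ensure that both $X$ emission times $t_p=u-\hat s_p$ are later than both true click times. By Eqs.~(\ref{psi}) and (\ref{bob}), the two terms have amplitudes $\Gamma_XL^{-1/2}e^{-\Gamma_Xu/2}Z_p$, with $|Z_p|=e^{\Gamma_Xe_p/2}$. The residual phase between them is
\begin{equation}
\Theta=\int_{s_V}^{s_H}(\delta+\xi)\,dx+\int_{t_V}^{t_H}\delta\,dx
+\frac{\Delta}{2}(e_H+e_V).
\end{equation}
Jensen's inequality gives $\langle|Z_p|^2\rangle\ge1$. Integration over $u$ and the accepted tags then gives
\begin{equation}
\eta\ge e^{-3\Gamma_X\epsilon}\,\frac{x_0^2e^{-x_0}}{x_0+4\Gamma_X\epsilon}\ge0.242 .
\end{equation}
The output component orthogonal to the input has weight $|\alpha\beta|^2|Z_H-Z_V|^2$, and $|\alpha\beta|^2$ averages to $1/6$. Using $|e^{q}-e^{q'}|\le\max(|e^{q}|,|e^{q'}|)\,|q-q'|$, we obtain
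\begin{equation}\label{infid}
1-F\le\frac{e^{\Gamma_X\epsilon}}{6}
\Big(\langle\Theta^2\rangle+\frac{\Gamma_X^2\sigma_e^2}{2}\Big).
\end{equation}
In this average, the tags have density proportional to $e^{-2\Gamma_X\hat m}$, and $y=u-2\hat m-\epsilon$ is independently exponential with mean $T_1$.

Write the part of $\Theta$ due to $\delta$ as $\int k(x)\delta(x)\,dx$, where $k$ is the sum of the signed indicators of the two intervals. Its variance is
\begin{equation}
\sigma^2\Big(\int k\,dx\Big)^2-\iint k(x)k(x')D(x-x')\,dx\,dx' .
\end{equation}
The delay makes $\int k\,dx=e_V-e_H$. Since $D\ge0$, points in the same interval only lower the variance. Points in different intervals add at most $2\sigma^2|\tau\hat\tau|\,d/\tau_c$, where $d\le y+|\hat\tau|+2\epsilon$ is the distance between the midpoints. The part due to $\xi$ has variance at most $\sigma_\xi^2\tau^2$. Averaged over the timing errors, neither $\tau^2$ nor $|\tau\hat\tau|$ exceeds $\hat\tau^2+2\sigma_e^2$. Hence
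\begin{multline}\label{theta}
\langle\Theta^2\rangle\le2\sigma_e^2\big(\sigma^2+\Delta^2/4\big)
+\sigma_\xi^2\langle\hat\tau^2+2\sigma_e^2\rangle\\
+\frac{2\sigma^2}{\tau_c}
\big\langle(\hat\tau^2+2\sigma_e^2)(T_1+|\hat\tau|+2\epsilon)\big\rangle .
\end{multline}
The variable $x=2\Gamma_X(\hat m-\epsilon)$ has density proportional to $xe^{-x}$ on $[0,x_0]$, and $|\hat\tau|$ is uniform on $[0,\hat m-\epsilon]$. Therefore
\begin{align}
\langle\hat\tau^2\rangle&=(3-x_0)\,T_1^2/12=0.1006\,T_1^2,\nonumber\\
\langle|\hat\tau|^3\rangle&=(12-4x_0-x_0^2)\,T_1^3/32=0.0503\,T_1^3 .
\end{align}
With $\sigma_e\le\epsilon\le T_1/25$, the two averages in Eq.~(\ref{theta}) are below $0.104\,T_1^2$ and $0.164\,T_1^3$. Substitution into Eq.~(\ref{infid}) gives Eq.~(\ref{tol}).

As an example, take $T_1=757$~ps, an FSS of 3.15~$\mu$eV and Gaussian noise with $\sigma=14.6$~ns$^{-1}$, modelled on Ref.~\cite{Joos}. Take $\sigma_e=8$~ps, corresponding to the timing resolution in Ref.~\cite{Laneve}, and $\epsilon=30$~ps. If we assume an exponential correlation with $\tau_c=1~\mu$s, and $\sigma_\xi=0.05\sigma$, then $F\ge98.4\%$ and $\eta(3F-2)^2\ge21.9\%$. The conventional bound for the same dot is 18.2\%, so the advantage survives these errors. It does not survive white frequency noise, for which the variances from the two intervals add.

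A weak laser pulse can also supply both clicks. Let $\mu$ be its mean detected photon number and $\mathcal T$ the probability of detecting the $XX$ photon, and accept events with exactly two photons at Charlie. True events have probability $\mu e^{-\mu}\mathcal T\eta$. False events need one laser photon of each polarization and a lost $XX$ photon, and have probability at most $\mu^2e^{-\mu}|\alpha\beta|^2(1-\mathcal T)$. Their output is independent of the input, so their mean fidelity is $1/2$. They lower $F$ by at most $\mu(1-\mathcal T)/(12\mathcal T\eta)$, which is below 0.7\% for $\mu=0.02\,\mathcal T$ and $\eta\ge24.2\%$.

Two limitations remain. The protocol does not correct polarization errors in the pair itself, whose peak Bell-state fidelities were 91\% and 97\% in Refs.~\cite{Anderson,Joos}. It also needs a phase-stable, switchable delay with a range of about $T_1$, whose loss multiplies $\eta$. At present linewidths, a loss of 1--2~dB would remove the margin over the ideal bound in Table~\ref{tab}, although the margin over a simple window is about 14~dB.

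\section{Conclusion}

We have shown that slow spectral diffusion common to both lines of a cascade need not limit teleportation. A conditional delay and a shutter give unit fidelity with an efficiency of 29.8\% for equal shifts and a lifetime ratio of two, at any linewidth. This efficiency is optimal for the standard analyser and exceeds that of every conventional scheme at the published C-band parameters considered here. The same method swaps entanglement between independent dots with unit fidelity and 25\% efficiency.

For this protocol, a source should be judged by the speed of its noise and by the correlation between its two lines. Photon-correlation Fourier spectroscopy \cite{Schimpf} measures the first, and frequency-resolved $XX$--$X$ coincidences would measure the second. Together with Eq.~(\ref{tol}), these measurements would show whether existing telecom dots can realise the predicted gain.

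\end{document}
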